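# Locality-sensitive hashing for histograms and polygons from a union bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gudmundsson and Pagh constructed explicit locality-sensitive hash functions of constant description size for the Jaccard similarity of histograms and of polygons. Their proof uses integer convex hulls, range-efficient sampling, concentration bounds and Indyk's theorem on min-wise independence. We prove both of their main theorems without these tools, and remove a logarithmic factor from both running times. The key fact is that the pointwise minimum of a few random linear functions suffices for min-wise hashing. Its proof is one union bound and one integral. A separate final section obtains multiplicative error, answering a question of Gudmundsson and Pagh.

## 1. Introduction

### 1.1 The theorems

Write $[m]=\{0,\dots,m-1\}$ and $J(S,T)=|S\cap T|/|S\cup T|$.

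We use the model of Gudmundsson and Pagh [GP]: a word RAM with words of at least $\log p$ bits, where $p$ is prime. "Constant description size" means $O(1)$ words. The integers $n$ and $\lceil 1/\alpha\rceil$ below fit in $O(1)$ words. This is implicit in [GP], where indices are elements of $[p]$ and $p=\Omega(1/\alpha)$. All our time bounds are worst case.

**Theorem 1 (histograms).** *For every constant $\varepsilon>0$ and every integer $N\ge1$ there is an explicit random function $H:[p]^n\to\mathbb N$, of constant description size and computable in time $O(n)$, such that all $x,y$ with $\sum_i x_i=\sum_i y_i=N$ satisfy*
$$\bigl|\Pr[H(x)=H(y)]-J\bigr|\le\varepsilon,\qquad\text{where } J=\frac{\sum_i\min(x_i,y_i)}{\sum_i\max(x_i,y_i)}.$$

The second theorem uses the fuzzy model of Arya and Mount [AM]. Fix $\phi>0$. For a polygon $P$ of diameter $d(P)$, put $w(P)=\phi\, d(P)$. Let $P^+$ be the set of points within distance $w(P)$ of $P$. Let $P^-$ be the set of points at distance at least $w(P)$ from the complement of $P$.

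Writing $A$ for area, a *valid Jaccard similarity* of $P_1,P_2$ is any ratio $X_\cap/X_\cup$ with
$$A(P_1^-\cap P_2^-)\le X_\cap\le A(P_1^+\cap P_2^+),\qquad A(P_1^-\cup P_2^-)\le X_\cup\le A(P_1^+\cup P_2^+).$$
A region is *$\alpha$-dense* in a square $I$ if its area is at least $\alpha A(I)$. Let $t\ge1$ be the time to test whether a point lies in the input polygon.

**Theorem 2 (polygons).** *For all constants $\varepsilon,\phi>0$, every square $I$ and every $\alpha\in(0,1]$, there is an explicit random function $H$, of constant description size and computable in time $O(t/\alpha)$, with the following property. If $P_1,P_2\subseteq I$ are polygons and $P_1^+,P_2^+$ are $\alpha$-dense in $I$, then*
$$\bigl|\Pr[H(P_1)=H(P_2)]-J\bigr|\le\varepsilon$$
*for some valid Jaccard similarity $J$ of $P_1,P_2$.*

These are Theorems 1 and 2 of [GP], where the running times are $O(n\log p)$ and $O((t\log p)/\alpha)$. As in the constructions of [GP], $H$ is chosen knowing $N$ or $\alpha$, and the hidden constants depend only on $\varepsilon$ and $\phi$.

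### 1.2 Previous work

Min-wise hashing is due to Broder [Br] and Broder, Charikar, Frieze and Mitzenmacher [BCFM]. Fast weighted versions [Io, HMT, Ch] are analysed with fully random hash functions, so they do not give constant description size.

The only proof of Theorems 1 and 2 that we know is the original one. It has four steps:

1. Reduce finding small values of a linear hash function to computing an integer convex hull, and apply the algorithm of Charrier and Buzer [CB].
2. Use this repeatedly to list a consistent sample of an interval or rectangle.
3. Show by concentration that the sample preserves Jaccard similarity.
4. Hash the sample with a second function, taken from an approximately min-wise independent family [In].

For polygons it also uses lattice-point estimates based on Pick's theorem.

Step 4 is substantial on its own. Indyk's theorem says that $O(\log(1/\varepsilon))$-wise independence implies $\varepsilon$-min-wise independence. It is proved by combining truncated inclusion–exclusion with a high-moment tail bound, as is its recent generalization [CHLW]. Other constructions use pseudorandom generators for combinatorial rectangles [SSZZ, CHL]. A single linear function modulo a prime does not suffice, because its bias can be logarithmic in the size of the set [BCFM, PT].

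### 1.3 What is new

We show that the pointwise *minimum* of $O(1/\varepsilon)$ independent linear functions does suffice (Lemma 3). To our knowledge this observation is new. It replaces Indyk's theorem by a few lines. Steps 1–3 can be dropped altogether, since deterministic rounding makes the input small enough to hash element by element.

Sections 2–4 are the entire proof of both theorems. The only outside result they use is Bertrand's postulate, to pick a prime.

The remaining ideas are known. For one pairwise independent function, the union bound below essentially appears in [BCFM], where it loses a factor of about two. Scaling and rounding weights was used, with randomized rounding, in [HMT]. Approximating a fuzzy range by cells is standard [AM].

Section 5 is not needed for the two theorems. It shows that the same hash function achieves multiplicative error $1\pm\varepsilon$, which [GP] posed as an open problem.

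Our function stores $O(1/\varepsilon)$ field elements, whereas Indyk's stores $O(\log(1/\varepsilon))$. This does not affect the theorems, in which $\varepsilon$ is constant. We do not treat the auxiliary results of [GP] on sampling rectangles and estimating areas.

## 2. The minimum of linear functions

Assume without loss of generality that $\varepsilon\le1$, and fix $k=\lceil 6/\varepsilon\rceil$. Given a universe $[M]$, fix a prime $q$ with $k^2M\le q\le 2k^2M$. Choose $a_1,b_1,\dots,a_k,b_k\in[q]$ independently and uniformly, and put
$$h_c(z)=(a_cz+b_c)\bmod q,\qquad g(z)=\min_{1\le c\le k}h_c(z).$$
For nonempty $S\subseteq[M]$, let $G(S)$ be the element of $S$ that minimizes $g$, with ties going to the smaller element.

The function $G$ is described by $2k+1$ integers of size at most $q$, and $G(S)$ takes $O(k|S|)$ arithmetic operations. For $z\ne z'$, the map $(a,b)\mapsto(az+b,az'+b)$ is a bijection of $\mathbb F_q^2$. Hence $h_c(z)$ and $h_c(z')$ are uniform and independent [CW].

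**Lemma 3.** *If $z\in S\subseteq[M]$, then $\Pr[G(S)=z]\ge(1-2/k)/|S|$.*

*Proof.* Let $m=|S|$, and consider the $k\times m$ table whose row $c$ lists the values of $h_c$ on $S$. For $1\le c\le k$ and $1\le v\le q$, let $E_{c,v}$ be the event that $h_c(z)=v-1$ and every other entry of the table is at least $v$. These events are disjoint, and each implies $G(S)=z$.

Condition on $h_c(z)=v-1$, which has probability $1/q$. The rows remain independent, and every other entry remains uniform. By the union bound, the probability that a given row contains one of these other entries with value below $v$ is at most $mv/q$. Therefore
$$\Pr[E_{c,v}]\ge \frac1q\, f(v/q),\qquad\text{where } f(u)=\max(0,1-mu)^k .$$
The function $f$ is nonincreasing and $f(0)=1$, so
$$\Pr[G(S)=z]\ \ge\ \frac kq\sum_{v=1}^{q}f(v/q)\ \ge\ k\int_0^1 f(u)\,du-\frac kq\ =\ \frac{k}{(k+1)m}-\frac kq .$$
Finally, $k/(k+1)\ge1-1/k$ and $k/q\le 1/(km)$. ∎

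Let $S,T\subseteq[M]$ be nonempty. Since $G$ picks the first element in a total order on $[M]$,
$$G(S)=G(T)\iff G(S\cup T)\in S\cap T. \tag{1}$$
Apply Lemma 3 to $S\cup T$. Summing over $S\cap T$ shows that $G(S)=G(T)$ with probability at least $(1-2/k)J(S,T)$. Summing over the remaining elements shows that $G(S)\ne G(T)$ with probability at least $(1-2/k)(1-J(S,T))$. Together these give
$$\bigl|\Pr[G(S)=G(T)]-J(S,T)\bigr|\le 2/k. \tag{2}$$

## 3. Proof of Theorem 1

We may assume $N\le np$, since otherwise no vector has weight $N$. Let $M=np$ and $s=\lceil N/(kn)\rceil$. For $x$ of weight $N$, cut each column into blocks of height $s$, rounding up, and hash the set of blocks:
$$S_x=\{(i-1)p+j:\ 1\le i\le n,\ 0\le j<\lceil x_i/s\rceil\},\qquad H(x)=G(S_x).$$
On vectors of any other weight put $H(x)=0$. We have $1\le|S_x|\le N/s+n\le(k+1)n$, so evaluation takes time $O(k^2n)=O(n)$.

Let $B=\sum_i\max(x_i,y_i)\ge N$, so that $\sum_i\min(x_i,y_i)=JB$. Rounding up to a multiple of $s$ commutes with $\min$ and $\max$, and adds at most $s-1$ to an integer. Thus
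$$s\,|S_x\cap S_y|=JB+\Delta,\qquad s\,|S_x\cup S_y|=B+\Delta',$$
where $0\le\Delta,\Delta'\le n(s-1)\le N/k$. It follows that
$$|J(S_x,S_y)-J|=\frac{|\Delta-J\Delta'|}{B+\Delta'}\le\frac1k .$$
By (2), the total error is at most $3/k\le\varepsilon$. ∎

## 4. Proof of Theorem 2

Choose coordinates so that $I=[0,1]^2$. Divide $I$ into $r\times r$ equal closed cells, numbered by $[M]$, where
$$r=\bigl\lceil(4+2/\phi)/\sqrt\alpha\,\bigr\rceil,\qquad M=r^2 .$$
Let $S_P$ consist of the cells whose centres lie in $P$, together with the first cell containing the first vertex of $P$. The extra cell ensures that $S_P\neq\emptyset$. Put $H(P)=G(S_P)$. Evaluation takes time $O(r^2(t+k))=O(t/\alpha)$.

Suppose that $P\subseteq I$ and that $P^+$ is $\alpha$-dense. Since $P^+$ fits in a square of side $(1+2\phi)d(P)$, we have $(1+2\phi)d(P)\ge\sqrt\alpha$. Hence $r\ge2/w(P)$, and every cell has diameter less than $w(P)$.

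Let $Q_P$ be the union of the cells in $S_P$. Each of these cells meets $P$, so it lies in $P^+$. A cell that meets $P^-$ has its centre in $P$, so it belongs to $S_P$. Therefore
$$P^-\subseteq Q_P\subseteq P^+. \tag{3}$$
Taking intersections and unions in (3) shows that
$$J(S_{P_1},S_{P_2})=\frac{A(Q_{P_1}\cap Q_{P_2})}{A(Q_{P_1}\cup Q_{P_2})}$$
is a valid Jaccard similarity of $P_1,P_2$. Now apply (2). ∎

This completes the proof of both theorems.

## 5. Supplement: multiplicative error

**Theorem 4.** *Fix constants $\varepsilon,\phi>0$. In each of the following settings there is an explicit random hash function of constant description size whose collision probability lies in $[(1-\varepsilon)J,(1+\varepsilon)J]$.*

*(a) The inputs are all nonzero vectors in $[p]^n$, of arbitrary and possibly different weights. Here $J$ is as in Theorem 1, and the time is $O(n\log p)$.*

*(b) The inputs are the polygons of Theorem 2. Here $J$ is a valid Jaccard similarity, and the time is $O(t/\alpha)$.*

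*(c) The inputs are all polygons $P\subseteq[0,1]^2$ with $w(P)\ge2/p$, each supplied with its diameter. Here $J$ is a valid Jaccard similarity, and the time is $O(t+\log p)$. No density parameter is involved.*

We need an upper bound to match Lemma 3, and a fast way to evaluate $G$ on intervals.

**Lemma 5.** *If $z\in S\subseteq[M]$, then $\Pr[G(S)=z]\le(1+4/k)/|S|$.*

*Proof.* Use the same table, with $m=|S|$. For $v\in[q]$, let $X$ count the entries below $v$ in a fixed row. Its mean is $\lambda=mv/q$, and pairwise independence gives $\mathbb E X^2\le\lambda+\lambda^2$. By Cauchy–Schwarz, $\lambda^2\le\mathbb E X^2\cdot\Pr[X>0]$. Hence $\Pr[X=0]\le1/(1+\lambda)$, which also holds trivially when $\lambda=0$.

If $G(S)=z$, then for some $c$ and $v$ we have $h_c(z)=v$ and none of the other $k-1$ rows has an entry below $v$. The rows are independent, so
$$\Pr[G(S)=z]\le\frac kq\sum_{v=0}^{q-1}\Bigl(1+\frac{mv}q\Bigr)^{1-k}\le\frac kq+k\int_0^\infty(1+mu)^{1-k}\,du=\frac kq+\frac{k}{(k-2)m}.$$
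Here $k/q\le1/(km)$, and $k/(k-2)\le1+3/k$ because $k\ge6$. ∎

By (1) and Lemmas 3 and 5, all nonempty $S,T\subseteq[M]$ satisfy
$$(1-\varepsilon)J(S,T)\le\Pr[G(S)=G(T)]\le(1+\varepsilon)J(S,T). \tag{4}$$

The next lemma is known; for prime moduli, [GP] derive it from integer convex hulls. We include a direct proof by the folklore Euclidean recursion, versions of which appear in [PaT, BP].

**Lemma 6.** *For integers $a,b$ and $m,L\ge1$, the value*
$$\mu(a,b,m,L)=\min_{0\le j<L}\bigl((aj+b)\bmod m\bigr)$$
*can be computed with $O(\log 2L)$ arithmetic operations.*

*Proof.* Reduce $a$ and $b$ modulo $m$. If $a>m/2$, read the sequence backwards, which replaces $(a,b)$ by $(m-a,\,(a(L-1)+b)\bmod m)$. So assume $0\le a\le m/2$.

The sequence wraps around the modulus $L'=\lfloor(a(L-1)+b)/m\rfloor$ times. If $L'=0$, the answer is $b$. Otherwise $a\ge1$, and the minimum is either the first term or a term just after a wrap. The term just after wrap $i$, for $1\le i\le L'$, is the least nonnegative number of the form $aj+b-im$. This equals $(b-im)\bmod a$. Thus
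$$\mu(a,b,m,L)=\min\{b,\ \mu(-m,\,b-m,\,a,\,L')\}.$$
Since $L'<(L-1)/2+1$ and $L'$ is an integer, $L'\le L/2$. ∎

Consequently, if $S\subseteq[M]$ is a nonempty union of $\ell$ given intervals, then $G(S)$ takes $O(k\ell\log 2M)$ operations. First compute each $v_c=\min_{z\in S}h_c(z)$ by Lemma 6. The smallest element $z_c\in S$ attaining it is $\min S$ if $a_c=0$, and $a_c^{-1}(v_c-b_c)\bmod q$ otherwise; the inverses are stored with $G$. Then $G(S)$ is the second coordinate of the lexicographically least pair $(v_c,z_c)$.

*Proof of Theorem 4.* (a) Use the sets $S_x$ of Section 3 with $s=1$, now for every nonzero $x$. Each is a union of at most $n$ intervals in $[np]$, and $J(S_x,S_y)=J$ exactly. The intervals have length less than $p$, so Lemma 6 handles each in time $O(\log p)$. Apply (4).

(b) In Section 4, use (4) in place of (2).

(c) Let $R$ be the power of two with $p\le R<2p$, and divide the unit square into $M=R^2$ pixels. Number them recursively by quadrants (Morton order). Every dyadic square of side at least $1/R$ is then an interval of pixels, whose endpoints can be computed in time $O(\log p)$.

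Given $P$, let $r\ge1$ be the least power of two with $r\ge2/w(P)$. Then $r\le R$ and $r\,d(P)\le\max(\sqrt2,4/\phi)$. Form $Q_P$ on the $r\times r$ grid as in Section 4. The inclusions (3) still hold, since they used only $r\ge2/w(P)$.

Only the $O(1)$ cell centres within $d(P)$ of the first vertex in each coordinate need testing. So $Q_P$ is a union of $O(1)$ pixel intervals, and we can apply $G$ to its set of pixels in total time $O(t+\log p)$. The pixel sets of two polygons have Jaccard similarity $A(Q_{P_1}\cap Q_{P_2})/A(Q_{P_1}\cup Q_{P_2})$, which is valid by (3). Apply (4). ∎
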